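\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tG}{\widetilde{\Gamma}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}

\begin{document}
\title{The equations of all trifocal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find equations for the variety of trifocal Grassmann tensors in every dimension and every profile. It is cut out as a set by explicit equations of degree at most 6, and as a scheme by equations of degree at most 12. For any fixed number of views, we also reduce the recognition of multifocal tensors to an explicit finite list of small formats.
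\end{abstract}
\maketitle

\section{Introduction}

A camera is a linear projection from one projective space, the world, to another, the image. Hartley and Schaffalitzky \cite{HS} showed that in any dimension the relative position of several cameras is recorded by a tensor. Fix complex vector spaces $A_1,\dots,A_n$, the \emph{views}, of dimensions $r=(r_1,\dots,r_n)$. Fix also a \emph{profile} $\alpha=(\alpha_1,\dots,\alpha_n)$ with $0<\alpha_i<r_i$, and put $V=\CC^{\alpha_1+\dots+\alpha_n}$. We call $(\alpha,r)$ the \emph{format}. Linear maps $C_i\colon A_i\to V$, the transposed camera matrices, define
\[
T(g_1,\dots,g_n)=\det(C_1g_1\wedge\dots\wedge C_ng_n),\qquad g_i\in\bw{\alpha_i}A_i .
\]
This is an element of $W=\bigotimes_i(\bw{\alpha_i}A_i)^*$, called a \emph{multifocal} or \emph{Grassmann tensor}. We impose no rank conditions on the $C_i$. The \emph{multifocal variety} $X\subset\PP W$ is the closure of the set of nonzero multifocal tensors. The basic problem is to find equations that recognize its points.

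For $r=(3,3,3)$ and $\alpha=(1,1,2)$ this is the classical trifocal variety. Alzati and Tortora \cite{AT} found set-theoretic equations for it, and Aholt and Oeding \cite{AO} showed by computer that its ideal is generated in degrees 3, 5 and 6. Oeding \cite{Oe} computed the low degree part of the ideal of the quadrifocal variety. If every view is \emph{binary}, meaning $r_i=2$, then $X$ is the variety of principal minors of $n\times n$ matrices. Lin and Sturmfels \cite{LS} found scheme-theoretic equations for it when $n=4$.

Each of these results concerns one format. When the profile varies, the problem is already substantial for two views, where it asks for the relations among the minors of a fixed size of a generic matrix. Bruns, Conca and Varbaro \cite{BCV} conjectured that quadrics and cubics generate these relations, and this was proved for $2\times2$ minors in \cite{HPPRS}. For three views of arbitrary profile, ranks of the tensors were studied in \cite{BBBT1,BBBT2}, but we know of no defining equations and of no degree bound independent of the format. We give both.

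Our equations are pulled back from small formats. In each view choose subspaces $A_i'\subset A_i''\subset A_i$ with $\dim A_i'<\alpha_i<\dim A_i''$, and let $f_i$ span $\det A_i'$. Then
\[
(g_1,\dots,g_n)\mapsto T(f_1\wedge g_1,\dots,f_n\wedge g_n)
\]
is a tensor with views $A_i''/A_i'$ and profile $(\alpha_i-\dim A_i')_i$. For some, but not all, $i$ we also allow $A_i'=A_i''$ of dimension $\alpha_i$, which \emph{deletes} the view. We call the result a \emph{restriction} of $T$. Consider the following equations on small formats, where the order of the views is irrelevant.
\begin{itemize}
\item[(E1)] For one view with $r=4$ and $\alpha=2$, the Pl\"ucker quadric.
\item[(E2)] For $r=(3,3)$ and $\alpha=(1,1)$ or $(2,2)$, the $3\times3$ determinant.
\item[(E3)] For $r=(2,2,3)$, the hyperdeterminant. It is the resultant of three bilinear forms on $\PP^1\times\PP^1$, and is irreducible of degree 6 \cite[Ch.~14]{GKZ}.
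\item[(E4)] For $r=(3,3,2)$ and $\alpha=(2,1,1)$, the tensor is a pencil of $3\times3$ matrices, whose nine $2\times2$ minors are binary quadrics. Take the maximal minors of their $9\times3$ coefficient matrix. These have degree 6.
\end{itemize}

Here is the main result.

\begin{theorem}\label{thm:main}
Let $X$ be the multifocal variety of three views, in any format.
\begin{enumerate}
\item[(a)] A tensor is multifocal if and only if all of its restrictions to the formats above satisfy \emph{(E1)--(E4)}. Thus $X$ is cut out as a set in degree at most 6. Unless all three views are binary, degree 6 is necessary.
\item[(b)] $X$ is cut out as a scheme by forms of degree at most 12. Equivalently, $I(X)$ is the saturation of the ideal generated by $I(X)_{\le12}$. The forms may be taken to be pulled back from restrictions with $\alpha_i\le5$ and $r_i-\alpha_i\le5$.
\end{enumerate}
\end{theorem}

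In the classical format, (E2) gives the ten cubics of \cite{AT,AO}, and (E3) and (E4) are sextics in the ideal of \cite{AO}. Part (a) therefore says that equations of the kinds found there, together with one quadric, recognize trifocal tensors in every dimension.

A set-theoretic reduction holds for any number of views. Define the \emph{excess} of a format to be $\sum_i(r_i-2)$.

\begin{theorem}\label{thm:alln}
For a nonzero tensor $T$ with any number of views and any format, the following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is multifocal.
\item[(ii)] $[T]\in X$.
\item[(iii)] Every restriction of $T$ of excess at most 2 lies in the cone over the multifocal variety of its format.
\end{enumerate}
In particular, $X$ is cut out as a set in a degree that depends only on $n$.
\end{theorem}

These statements follow the pattern of \cite{KPRS}, where every Grassmannian is cut out by pulling back the quadric of $\Gr(2,4)$, and of the non-effective set-theoretic theorem of \cite{DE} on Pl\"ucker varieties. Part (b) of Theorem~\ref{thm:main} determines the prime ideal on every affine chart. We do not prove that the homogeneous ideal is generated in degree at most 12 before saturation, so in the classical format the result of \cite{AO} remains more precise.

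\section{Outline}

In Section~\ref{sec:cycles} we pass to an affine chart and introduce cycle sums, a block version of the coordinates in \cite{LS}. Similar logarithmic coordinates are used for secant varieties in \cite{MOZ}. The quadrics (E1) eliminate all other coordinates. After this step the profile enters only through the sizes of certain matrices.

In Section~\ref{sec:loewy} we prove Theorem~\ref{thm:alln}. A tensor with a suitable flattening of rank at most 2 is glued from tensors with fewer views. For all other tensors, a theorem of Loewy leaves at most two ways to realize a general binary restriction, and restrictions of excess 2 force a consistent choice. In Section~\ref{sec:set} we make this explicit for three views and obtain Theorem~\ref{thm:main}(a).

The last two sections treat the scheme structure. In Section~\ref{sec:toric} we degenerate the ideal of relations among the cycle sums to an intersection of two toric ideals. In Section~\ref{sec:swaps} we bound the generators of this intersection by showing that a certain group of affine transformations is finite. No machine computation is used.

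\section{Multifocal tensors and cycle sums}\label{sec:cycles}

\subsection{Restrictions}\label{sec:restr}
A restriction of a multifocal tensor is multifocal. Indeed, it is zero if $\bigwedge_iC_if_i=0$, and otherwise it is given, up to a scalar, by the induced maps to $V/\sum_iC_iA_i'$. Restriction is linear, so equations pull back to equations of the same degree.

Conversely, write $A_i=A_i'\oplus\bar A_i\oplus N_i$ with $A_i''=A_i'\oplus\bar A_i$. A tensor $\bar T$ with views $\bar A_i$ extends by zero to a tensor $T$ that restricts to $\bar T$. If $\bar T$ is given by maps $\bar C_i$ into $\bar V$, then $\pm T$ is given by the maps $\mathrm{id}\oplus\bar C_i\oplus0$ into $\bigoplus_iA_i'\oplus\bar V$. So the smaller multifocal variety is a linear section of $X$.

\begin{lemma}\label{lem:nec}
The equations \emph{(E1)--(E4)} vanish on multifocal tensors.
\end{lemma}
\begin{proof}
We may take the $C_i$ general. A multifocal tensor with one view is decomposable, which gives (E1). In (E2), if $\alpha=(1,1)$ the rank is at most $\dim V=2$. If $\alpha=(2,2)$, the plane $C_1A_1\cap C_2A_2$ gives a kernel vector.

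In (E3) we need nonzero $a_1,a_2$ with $T(a_1,a_2,\cdot)=0$. If $\alpha_3=1$, choose them with $C_1a_1=C_2a_2$. If $\alpha_3=2$, choose them with $C_1a_1,C_2a_2\in C_3A_3$.

In (E4), choose $a_3\ne0$ with $C_3a_3$ in the hyperplane $C_1A_1$. Then $T(\cdot,\cdot,a_3)$ has rank at most one. The nine quadrics have a common zero, so they span a space of dimension at most 2.
\end{proof}

\subsection{Cycle sums}
A \emph{frame} is a choice of decompositions $A_i=K_i\oplus L_i$ with $\dim K_i=\alpha_i$. Let $g_i$ span $\det K_i$, and put $x(T)=T(g_1,\dots,g_n)$. As the frame varies, the charts $\{x\ne0\}$ cover $\PP W$. For $T$ in such a chart and $Z_i\in\Hom(K_i,L_i)$, put
\[
\tau(Z)=T\bigl((1+Z_1)g_1,\dots,(1+Z_n)g_n\bigr)/x(T).
\]
This is a linear combination of products of minors, one minor from each $Z_i$. Its constant term is 1, and its other coefficients are affine coordinates on the chart.

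Introduce $2n$ \emph{vector variables} $\eta_i\in K_i^*$ and $y_i\in L_i$. Write $\xi$ for their list and $\Xi$ for the space of all $\xi$. Let $\partial_i$ differentiate $Z_i$ in the direction $y_i\otimes\eta_i$. For nonempty $S\subset\{1,\dots,n\}$ define the \emph{cycle sum}
\[
c_S(\xi)=(-1)^{|S|-1}\Bigl(\prod_{i\in S}\partial_i\Bigr)\log\tau\,\Big|_{Z=0}.
\]
It is multilinear in the $\eta_i,y_i$ with $i\in S$. The coefficients of $x^{|S|}c_S$ are forms of degree $|S|$ in $T$. Moreover, $\pm c_S$ equals $(\prod_{i\in S}\partial_i)\tau(0)$ plus a polynomial in the corresponding derivatives for proper subsets of $S$.

If $T$ is multifocal and $x(T)\neq0$, we may identify $V$ with $\bigoplus K_i$. Then $\tau(Z)=\det(1+MZ)$, where $M$ has blocks $M_{ij}\colon L_j\to K_i$, and every $M$ occurs. Put $e_{ij}=\eta_i(M_{ij}y_j)$. For $Z_i=z_i\,y_i\otimes\eta_i$ we get $\tau=\det(1+e\diag(z))$, and expanding the logarithm gives
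\begin{equation}\label{eq:cyc}
c_S=\cyc_S(e):=\sum_{\pi}\ \prod_{i\in S}e_{i,\pi(i)},
\end{equation}
where $\pi$ runs over the cyclic permutations of $S$ of length $|S|$. Thus
\[
c_i=e_{ii},\qquad c_{ij}=e_{ij}e_{ji},\qquad c_{123}=e_{12}e_{23}e_{31}+e_{13}e_{32}e_{21}.
\]

We will use three simple operations on an arbitrary tensor in the chart.
\begin{itemize}
\item Confining each vector variable to a nonzero subspace defines a restriction whose cycle sums are the restricted $c_S$. Its excess is the sum of the numbers $\dim-1$ over these subspaces. Deleting view $i$ at $K_i$ retains the $c_S$ with $i\notin S$.
\item If $\tau(Z^0)\ne0$, replacing the $K_i$ by the graphs of the $Z_i^0$ replaces $\tau(Z)$ by $\tau(Z^0+Z)/\tau(Z^0)$.
\item Replacing $L_i$ by the graph of $N\colon L_i\to K_i$ replaces $\tau(z_i)$ by $(1+\lambda z_i)\,\tau(z_i/(1+\lambda z_i))$, where $\lambda=\eta_i(Ny_i)$. This adds $\lambda$ to $c_i$ and changes no other cycle sum. So we can \emph{normalize} a frame to have all $c_i=0$.
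\end{itemize}

\begin{prop}\label{prop:quadrics}
Let $Y$ be the subscheme of the chart defined by all pull-backs of \emph{(E1)}. The coefficients of the $c_S$ generate the coordinate ring of $Y$. In particular, a point of $Y$ whose cycle sums have the form \eqref{eq:cyc} for some $M$ is multifocal.
\end{prop}
\begin{proof}
Fix $i$, and let $\partial_{ab}$ differentiate with respect to the $(a,b)$ entry of $Z_i$. Let $a\ne a'$ and $b\ne b'$. At any point $Z^0$, varying only the four entries in these rows and columns defines a restriction to one view with $(\alpha,r)=(2,4)$. Its Pl\"ucker quadric is the value at $Z^0$ of
\[
\tau\,\partial_{ab}\partial_{a'b'}\tau-\partial_{ab}\tau\,\partial_{a'b'}\tau+\partial_{ab'}\tau\,\partial_{a'b}\tau .
\]
So all coefficients of this polynomial in $Z$ lie in the ideal of $Y$.

A coordinate whose minor of $Z_i$ has size at least 2 can be written as $D\partial_{ab}\partial_{a'b'}\tau(0)$, with $D$ a product of partial derivatives. Apply $D$ to the displayed polynomial and set $Z=0$. Since $\tau(0)=1$, this expresses the coordinate on $Y$ as a polynomial in derivatives of $\tau$ of lower order. By induction, the coordinates whose minors all have size at most 1 generate. These are the coefficients of the $(\prod_{i\in S}\partial_i)\tau(0)$, which are polynomials in the coefficients of the cycle sums.
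\end{proof}

\subsection{Pairs of views}

\begin{lemma}\label{lem:factor}
Suppose the restrictions of $T$ satisfy \emph{(E1)} and \emph{(E2)}. In every frame with $x(T)\ne0$, and for all $i\neq j$, there are bilinear forms with
\[
c_{ij}=e_{ij}(\eta_i,y_j)\,e_{ji}(\eta_j,y_i).
\]
In particular, if $n\le2$ then $T$ is multifocal.
\end{lemma}
\begin{proof}
Normalize the frame, and assume $c_{ij}\ne0$. Let $a\in\{\eta_i,y_j\}$ and $b\in\{\eta_j,y_i\}$, and fix the other two variables. We claim that $c_{ij}$ has rank at most one as a bilinear form in $a$ and $b$. To see this, delete the other views and confine $a$ and $b$ to planes, so that $c_{ij}$ becomes a $2\times2$ matrix $c$.

If $a$ and $b$ belong to different views, the restriction is the $3\times3$ matrix $\diag(1,-c)$, and (E2) gives $\det c=0$. If they belong to the same view, the restriction is a pencil of 2-forms on $\CC^4$ with parameter $z$. By (E1), $z^2\det c$ equals a Pl\"ucker coordinate of this pencil, which has degree at most one in $z$. Again $\det c=0$.

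By the claim, all mixed derivatives of $\log c_{ij}$ between $(\eta_i,y_j)$ and $(\eta_j,y_i)$ vanish, so $c_{ij}$ factors. The last statement follows from Proposition~\ref{prop:quadrics}.
\end{proof}

Call $T$ \emph{split} if $T=T'\otimes T''$ for a partition of the views into two nonempty sets. Moving to a general frame, as in the next lemma, is a device also used for principal minors in \cite{AV,CGGR}.

\begin{lemma}\label{lem:dense}
If $T\ne0$ is not split, then in a general frame all $c_{ij}$ are nonzero.
\end{lemma}
\begin{proof}
Assume $n\ge2$. The tensor $T$ defines a divisor of class $(1,\dots,1)$ on $\prod_i\Gr(\alpha_i,A_i)$. The Picard group is $\ZZ^n$, and effective classes are nonnegative, so a decomposition of this divisor would split $T$. Hence the divisor is prime and $\tau$ is irreducible. Also $\tau$ depends on every $Z_i$, since $T$ is not split.

Choose partial derivatives $\partial$ in $Z_i$ and $\partial'$ in $Z_j$ that do not annihilate $\tau$. Then $\tau$ does not divide $\partial\tau\,\partial'\tau$, so $\partial\partial'\log\tau$ is not identically zero.
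\end{proof}

\begin{lemma}\label{lem:limit}
If $[T]\in X$ lies in the chart and all $c_{ij}$ are nonzero, then \eqref{eq:cyc} holds for some $M$.
\end{lemma}
\begin{proof}
Take a sequence of block matrices $M$ whose cycle sums converge to those of $T$. Conjugating by block scalar matrices, arrange that $\|M_{1j}\|=1$ for $j>1$, in the Euclidean norm on coefficients. The blocks $M_{ii}$ converge, and $\|M_{ij}\|\,\|M_{ji}\|$ has a nonzero limit for $i\ne j$.

For distinct $i,j>1$, the tensors $e_{1i}e_{ij}e_{j1}$ and $e_{1j}e_{ji}e_{i1}$ have bounded sum and bounded product of norms. So both are bounded, and hence so is $M_{ij}$. Thus a subsequence of the $M$ converges.
\end{proof}

\section{Loewy's theorem and any number of views}\label{sec:loewy}

A \emph{cut} is a partition $S\sqcup S^c$ of $\{1,\dots,n\}$ with $|S|,|S^c|\ge2$. The rank of a tensor across a cut is the rank of the corresponding flattening.

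\begin{theorem}[Loewy {\cite{Lo}}]\label{thm:loewy}
Let $m$ and $m'$ be $n\times n$ matrices, $n\ge4$, with equal corresponding principal minors. Suppose that $m$ is irreducible, and that for every cut one of the blocks $m_{S,S^c}$, $m_{S^c,S}$ has rank at least 2. Then $m'$ is diagonally similar to $m$ or to its transpose.
\end{theorem}

A matrix with nonzero off-diagonal entries is irreducible. If both blocks of a cut have rank at most one, then the Schur complement formula shows that $\det(1+m\diag(z))$ has rank at most 2 across that cut. The next lemma lets us exclude this.

\begin{lemma}\label{lem:cut}
Suppose $T$ is not split and has rank at least 3 across a cut. Then so does its restriction to general binary views.
\end{lemma}
\begin{proof}
Restricting view $i$ to a binary view amounts to choosing a line in $\Gr(\alpha_i,A_i)$. Consider the rational map $\psi\colon g\mapsto[T(g,\cdot)]$ on $\prod_{i\in S}\Gr(\alpha_i,A_i)$. By Lemma~\ref{lem:dense}, at a general point $d\psi$ is nonzero on each factor.

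Suppose $\psi$ maps every product of lines into a line. Then tangent vectors to lines in two different factors have linearly dependent images. Such vectors span the tangent spaces of the factors, and $|S|\ge2$, so $d\psi$ has rank one. The closure of the image of $\psi$ is then an irreducible curve. It contains the image of a general line in one factor, so it is a line. Thus $T$ has rank 2 across the cut, a contradiction.

So the rank stays at least 3 when the views in $S$ are restricted to general lines. The $c_{ij}$ stay nonzero, so the restriction is not split. Now repeat the argument for $S^c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
Section~\ref{sec:restr} gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The final statement follows from the equivalence, because there are finitely many formats of excess at most 2 with at most $n$ views. We prove (iii)$\Rightarrow$(i) by induction on $n$. Condition (iii) passes to restrictions and implies (E1) and (E2). So Lemma~\ref{lem:factor} settles $n\le2$.

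\emph{Step 1: tensors that decompose.} If $T$ is split, its factors are multiples of restrictions of $T$. They are multifocal by induction, and we take the direct sum of their cameras.

Suppose $T=f_1\otimes h_1+f_2\otimes h_2$ has rank 2 across a cut. The function $h_1/h_2$ is nonconstant, so it is nonconstant along some line in one Grassmannian, with the other views of $S^c$ fixed. Hence $f_1\otimes\ell_1+f_2\otimes\ell_2$ is a restriction of $T$, where $\ell_1,\ell_2$ are independent linear forms on a binary view. It has $|S|+1<n$ views, so it is multifocal. The same holds with $S$ and $S^c$ exchanged. Thus
\[
f_s=\det(\omega\wedge v_s),\qquad h_s=\det(\omega'\wedge w_s)\qquad(s=1,2)
\]
in spaces $V'$ and $V''$, where $\omega=\bigwedge_{i\in S}C_ig_i$ and $\omega'=\bigwedge_{i\in S^c}C_ig_i$. In $V'\oplus V''$ we have
\[
\det\bigl(\omega\wedge\omega'\wedge(v_1-w_2)\wedge(v_2+w_1)\bigr)=\pm(f_1h_1+f_2h_2).
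\]
So $T$ is multifocal, with $V=(V'\oplus V'')/\langle v_1-w_2,\,v_2+w_1\rangle$.

\emph{Step 2: two candidates.} Now assume that $T$ is not split and has rank at least 3 across every cut. Choose a general frame, and write $c_{ij}=e_{ij}e_{ji}\ne0$ by Lemmas~\ref{lem:factor} and~\ref{lem:dense}. Let $\Lambda$ be the torus of arrays $\rho=(\rho_{ij})_{i\ne j}$ with $\rho_{ij}\rho_{ji}=1$ and $\rho_{1j}=1$. Write $\rho e=(\rho_{ij}e_{ij})$ and put
\[
\mathcal V=\{(\xi,\rho)\in\Xi\times\Lambda : c_S(\xi)=\cyc_S(\rho e(\xi))\text{ whenever }|S|\ge2\}.
\]
By Proposition~\ref{prop:quadrics}, it suffices to find $\rho$ with $\Xi\times\{\rho\}\subset\mathcal V$, since we may take $e_{ii}=c_i$.

Let $\xi^0\in\Xi$ be general. Let $\Xi'\ni\xi^0$ be a product of subspaces defining a restriction of excess at most 2. By (iii) and Lemma~\ref{lem:limit}, its cycle sums come from bilinear forms $e'_{ij}$. Since $e'_{ij}e'_{ji}=e_{ij}e_{ji}\neq0$ on $\Xi'$, each $e'_{ij}$ with $i\neq j$ is a multiple of $e_{ij}$ there. After conjugating by block scalars we obtain
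\begin{equation}\label{eq:small}
\Xi'\times\{\rho\}\subset\mathcal V\quad\text{for some }\rho\in\Lambda .
\end{equation}
In particular the fiber of $\mathcal V$ over $\xi^0$ is nonempty.

This fiber has at most two points. For $n=3$, the equation for $c_{123}$ is quadratic in $\rho_{23}$. For $n\ge4$, each point of the fiber gives a matrix $\rho e(\xi^0)$, with diagonal $c_i(\xi^0)$, whose principal minors form the binary restriction of $T$ at $\xi^0$. By Lemma~\ref{lem:cut}, Theorem~\ref{thm:loewy} applies. Each diagonal similarity class contains at most one of these matrices, because $\rho_{1j}=1$.

\emph{Step 3: one candidate is constant.} Write the fiber as $\{\rho',\rho''\}$, with equality allowed. An \emph{axis} through $\xi^0$ is the set of points obtained by changing one given vector variable. We claim that one of $\rho',\rho''$ satisfies the equations of $\mathcal V$ on all $2n$ axes. Otherwise there are points $\xi',\xi''$ on axes with $(\xi',\rho')\notin\mathcal V$ and $(\xi'',\rho'')\notin\mathcal V$. The smallest product of subspaces containing $\xi^0,\xi',\xi''$ has excess at most 2. This contradicts \eqref{eq:small}.

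Over a dense open subset of $\Xi$, the map $\mathcal V\to\Xi$ is a covering with at most two sheets. Over a small ball of general points, the sheets are graphs of holomorphic maps to $\Lambda$. By the claim, at each point of the ball one of these maps has zero differential. A ball is not a union of two proper analytic subsets, so one of the maps is a constant $\rho$. The equations of $\mathcal V$ are polynomial in $\xi$, and therefore $\Xi\times\{\rho\}\subset\mathcal V$.
\end{proof}

\section{Set-theoretic equations for three views}\label{sec:set}

From now on $n=3$. We write
\[
t=c_{123},\qquad u=e_{12}e_{23}e_{31},\qquad v=e_{13}e_{32}e_{21},
\]
so that $uv=c_{12}c_{13}c_{23}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The equations are necessary by Lemma~\ref{lem:nec}. Suppose $T\neq0$ satisfies them. If $T$ is split, its factors are multifocal by Lemma~\ref{lem:factor}, and hence so is $T$. Otherwise choose a general normalized frame, in which $c_{ij}=e_{ij}e_{ji}\ne0$. It suffices to show that $t=\lambda u+\lambda^{-1}v$ for some $\lambda\in\CC^*$. Then we rescale $e_{12}$ and $e_{21}$ and apply Proposition~\ref{prop:quadrics}.

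First we show that $\Delta=t^2-4uv$ is a square. Confine one vector variable $a$, say of view 3, to a general plane, and give the other five general values. The restriction has $r=(2,2,3)$. Its three bilinear forms are $1-c_{12}z_1z_2$ and the two coefficients, with respect to $a$, of
\[
t\,z_1z_2-c_{13}z_1-c_{23}z_2 .
\]
By (E3) they have a common zero in $\PP^1\times\PP^1$. It is neither $(0,\infty)$ nor $(\infty,0)$, because $c_{13}$ and $c_{23}$ are nonzero on the plane. So $c_{12}z_1z_2=1$, and on the plane
\[
t=c_{12}(z_1c_{13}+z_2c_{23}),\qquad \Delta=c_{12}^2(z_1c_{13}-z_2c_{23})^2 .
\]
If $\Delta$ were not a square, its squarefree part would have degree 2 in some vector variable. That variable would range over a space of dimension at least 2, and the restriction of $\Delta$ to a general plane in it would not be a square. So $\Delta$ is a square, and there are multilinear forms $F,G$ with
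\[
F+G=t,\qquad FG=uv .
\]
We must show that $F/u$ or $G/u$ is constant.

Suppose not. Choose a vector variable $a$ on which $F/u$ depends, and a vector variable $b$ on which $G/u$ depends. The four forms $F,G,u,v$ are linear in each vector variable. So by unique factorization, for each vector variable one of $F/u$, $G/u$ is independent of it. Hence $G/u$ is independent of $a$, $F/u$ is independent of $b$, and $a\ne b$.

Give the other four variables general values. Then $F/u=v_a/u_a$ and $G/u=v_b/u_b$, where $u_a,v_a$ are independent linear forms in $a$, and $u_b,v_b$ are independent linear forms in $b$. Both $u_a$ and $u_b$ divide $u$. After scaling we get
\begin{equation}\label{eq:mixed}
u=u_au_b,\qquad v=v_av_b,\qquad t=v_au_b+u_av_b .
\end{equation}
There are two cases.

\emph{Case 1: $a$ and $b$ are the two arguments of one $e_{ij}$.} Relabeling the views at most exchanges $u$ and $v$, so assume they are $\eta_1$ and $y_2$. Confine both to general planes. The restriction is the pencil
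\[
\begin{pmatrix}1&-z\,c_{23}\\-z\,c_{13}&-c_{12}+z\,t\end{pmatrix},
\]
in the format of (E4). Its $2\times2$ minors through the upper left entry are the coefficients of the bilinear form $-c_{12}+zt-z^2c_{13}c_{23}$. Here $c_{12}$ is a nonzero multiple of $u$, and $c_{13}c_{23}$ is a nonzero multiple of $v$. By (E4), the forms $u,t,v$ are linearly dependent. This contradicts \eqref{eq:mixed}.

\emph{Case 2: otherwise.} Then for some $i\ne j$, the variable $a$ is an argument of $e_{ij}$ and $b$ is an argument of $e_{ji}$. One of these two forms is a factor of $u$ and the other is a factor of $v$. So $c_{ij}$ is a nonzero multiple of $u_av_b$ or of $v_au_b$.

By Lemma~\ref{lem:factor} in the translated frames, $\partial_i\partial_j\log\tau(Z)$ has rank at most one in $(a,b)$ for all $Z$ near $0$. Differentiating in the third view shows that $t$ is tangent at $c_{ij}$ to the variety of forms of rank one. Thus $t$ lies in the ideal $(u_a,v_b)$ or in the ideal $(v_a,u_b)$. This also contradicts \eqref{eq:mixed}, and the characterization is proved.

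In particular, for $r=(2,2,3)$ the multifocal variety is the irreducible sextic hypersurface (E3). If some view is not binary, this hypersurface is a linear section of $X$ by Section~\ref{sec:restr}. So forms of degree less than 6 cannot cut out $X$.
\end{proof}

\section{A degeneration to two toric varieties}\label{sec:toric}

Place $\eta_1,y_2,\eta_3,y_1,\eta_2,y_3$, in this order, at the vertices $1,\dots,6\in\ZZ/6$ of a hexagon. Let edge $j$ join the vertices $j$ and $j+1$. The edges then carry the forms
\[
(\epsilon_1,\dots,\epsilon_6)=(e_{12},e_{32},e_{31},e_{21},e_{23},e_{13}).
\]
Put $(P_1,P_2,P_3)=(c_{12},c_{23},c_{13})$. Equation \eqref{eq:cyc} becomes
\[
P_j=\epsilon_j\epsilon_{j+3},\qquad t=u+v,\qquad u=\epsilon_1\epsilon_3\epsilon_5,\qquad v=\epsilon_2\epsilon_4\epsilon_6 .
\]

Choose a basis at each vertex. Let $R$ be the polynomial ring in the coefficients of $P_1,P_2,P_3,t$, and let $\CC[\epsilon]$ be the polynomial ring in the coefficients of the $\epsilon_j$. We say that a variable of type $P_j$ \emph{has the edges} $j$ and $j+3$, and that a variable of type $t$ has all six edges. A variable carries one index at each endpoint of its edges. For a variable $t_a$ with multi-index $a$, let $u_a,v_a\in\CC[\epsilon]$ now denote the corresponding coefficients of $u$ and $v$. They are monomials.

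Define $\varphi,\varphi^+,\varphi^-\colon R\to\CC[\epsilon]$ by $P_j\mapsto\epsilon_j\epsilon_{j+3}$ and
\[
\varphi(t_a)=u_a+v_a,\qquad\varphi^+(t_a)=u_a,\qquad\varphi^-(t_a)=v_a .
\]
Let $\fp,\fp^+,\fp^-$ be their kernels. We want generators of $\fp$. The ideals $\fp^\pm$ are toric.

Give the variables of type $P_j$ \emph{weight} 2, and those of type $t$ weight 3. All three maps preserve the \emph{fine grading}, which counts the occurrences of each index at each vertex and determines the weight. Let $R_\nu$ be the part of $R$ of degree $\nu$ in the variables of type $t$. The ideals $\fp^\pm$ are homogeneous for this grading too. The \emph{initial form} of a polynomial is its component of highest degree in $t$.

\begin{prop}\label{prop:initial}
The ideal of initial forms of $\fp$ is $\fp^+\cap\fp^-$. Every element of $\fp^+\cap\fp^-\cap R_k$ that is homogeneous in the fine grading is the initial form of an element of $\fp$ of the same fine degree.
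\end{prop}
\begin{proof}
Grade $\CC[\epsilon]$ by \emph{winding}, the degree in $\epsilon_1$ minus the degree in $\epsilon_4$. If $h\in R_\nu$, then $\varphi(h)$ has windings between $-\nu$ and $\nu$, and its components of winding $\pm\nu$ are $\varphi^\pm(h)$. So initial forms of elements of $\fp$ lie in $\fp^+\cap\fp^-$.

For the converse we claim the following. For every $f\in R$ and $\nu\ge0$, there is $h\in R_\nu$ such that $\varphi^+(h)$ and $\varphi^-(h)$ are the components of $\varphi(f)$ of windings $\nu$ and $-\nu$.

It suffices to treat $f=t_{a_1}\cdots t_{a_k}$. For multi-indices $a,b$, let $\Pi(a,b)$ be the monomial of type $P_1P_2P_3$ with image $u_av_b$. A term in the expansion of $\varphi(f)$ chooses $u$ or $v$ from each factor. In a term of winding $\nu$, pair each $v$ with a different $u$. This exhibits the term as $\varphi^+(m)$, where $m$ is a product of $\nu$ variables $t_c$ and of monomials $\Pi(a,b)$. This proves the claim for $\nu=0$.

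For $\nu>0$, the term making the opposite choices is $\varphi^-(m')$, where $m'$ is obtained from $m$ by replacing each $\Pi(a,b)$ with $\Pi(b,a)$. Now
\[
t_c\,\Pi(a,b)\ \equiv\ t_a\,\Pi(c,b)\ \equiv\ t_b\,\Pi(c,a)\ \equiv\ t_c\,\Pi(b,a),
\]
where the three congruences hold modulo $\fp^+$, $\fp^-$ and $\fp^+$, respectively. Since $m$ contains some $t_c$, we get $m-m'=p^++p^-$ with $p^\pm\in\fp^\pm\cap R_\nu$. The element $m-p^+=m'+p^-$ has images $\varphi^+(m)$ and $\varphi^-(m')$. Summing over the terms of winding $\nu$ proves the claim.

Let $g\in\fp^+\cap\fp^-\cap R_k$. Then $\varphi(g)$ has only windings of absolute value less than $k$. For $\nu=k-1,\dots,0$ in turn, apply the claim to the current polynomial and subtract the resulting $h\in R_\nu$. We end with an element of $\fp$ whose initial form is $g$. Each step preserves the fine degree.
\end{proof}

\begin{remark}
Suppose vertex 2 has two indices and every other vertex has one, so that $r=(2,3,2)$. Then $\fp^+=(t\wedge P_1)$ and $\fp^-=(t\wedge P_2)$. The product of these generators lifts to
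\[
(t\wedge P_1)(t\wedge P_2)+P_3\,(P_1\wedge P_2)^2,
\]
which is the hyperdeterminant written in cycle sums.

In every format, for a fixed weight, highest degree in $t$ means lowest ordinary degree. So Propositions~\ref{prop:quadrics} and~\ref{prop:initial} show that the tangent cone of $X$ at the point $\tau=1$ is the reduced union of at most two toric varieties.
\end{remark}

\section{Swaps and the proof of the main theorem}\label{sec:swaps}

We now bound the generators of $\fp^+\cap\fp^-$. Both ideals are homogeneous in the variables of each type. Indeed, the image of a monomial under $\varphi^\pm$ determines its degree in $t$ through the winding, and then its degree in each $P_j$.

Fix these four degrees, and take a set $\Omega$ of \emph{slots} with that many slots of each type. A slot has the edges of its type. A \emph{word} assigns to each slot a variable of its type. For $J\subset\Omega$, let $J_j$ be the set of slots in $J$ that carry an index at vertex $j$. The group $\prod_j\mathfrak S(\Omega_j)$ acts on words by permuting the indices at each vertex. If two slots $r,s$ both have edge $j$, define the \emph{swap}
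\[
\sigma_j(r,s)=(r\,s)_j\,(r\,s)_{j+1}.
\]
Call it \emph{positive} if $j$ is odd, and \emph{negative} if $j$ is even. A swap between two slots of a type $P_i$ counts as both. Let $\Gamma_J^+$, $\Gamma_J^-$ and $\Gamma_J$ be the groups generated by the positive swaps, the negative swaps, and all swaps within $J$.

The image of a word under $\varphi^+$ records, for each edge, the multiset of index pairs on that edge. Here slots of type $t$ contribute only to odd edges. So two words have the same image under $\varphi^+$ exactly when they lie in one $\Gamma_\Omega^+$-orbit. The same holds for $\varphi^-$ and $\Gamma_\Omega^-$.

Call $J$ \emph{small} if it has at most four slots, or has five slots of which at most one has type $t$. A small set has total weight at most 12. Call $J$ \emph{full} if it contains two slots of type $t$, or contains one slot of type $t$ and slots of two different types $P_i$.

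\begin{lemma}\label{lem:alt}
If $J$ is full, then $\Gamma_J$ contains the product of alternating groups $\prod_j\Alt(J_j)$.
\end{lemma}
\begin{proof}
Let $0\in J$ have type $t$. It suffices to obtain the 3-cycle $(0\,r\,s)_j$ for distinct $r,s\in J_j\setminus\{0\}$. If one of them, say $r$, has edge $j-1$ and the other has edge $j$, then the commutator of $\sigma_{j-1}(0,r)$ and $\sigma_j(0,s)$ is this 3-cycle or its inverse.

Otherwise $r$ and $s$ have the same type, which is not $t$, and they share an edge $i\in\{j-1,j\}$. Since $J$ is full, it has a slot $q\ne0$ of another type, and $q$ has edge $i-1$ or edge $i+1$. At one endpoint $j'$ of edge $i$, the first case gives $(0\,q\,r)_{j'}$ and $(0\,q\,s)_{j'}$, and hence $(0\,r\,s)_{j'}$. The swaps on edge $i$ give $(0\,r\,s)_i(0\,r\,s)_{i+1}$. So we obtain the 3-cycle at the other endpoint as well.
\end{proof}

We use Carmichael's presentation of the alternating group \cite[\S6.3]{CM}. For $m\geq3$, the group $\Alt(m)$ is generated by the $m-2$ three-cycles $x_s=(0\,b\,s)$ through two fixed letters $0,b$, with defining relations $x_s^3=1$ and $(x_sx_{s'})^2=1$ for $s\ne s'$.

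\begin{lemma}\label{lem:finite}
Let $\tG\to\Gamma_\Omega$ be a homomorphism, where $\tG$ is generated by lifts $\tilde\sigma_j(r,s)$ of the swaps. Let $\tG_J$ be generated by the lifts of the swaps within $J$. If $\tG_J\to\Gamma_J$ is injective for every small $J$, then $\tG$ is finite.
\end{lemma}
\begin{proof}
Suppose first that $\Omega$ is not full. Then swaps on different edges commute. These commutation relations, and the defining relations among the transpositions of a symmetric group, involve at most four slots each. So they hold for the lifts, and $\tG$ is a quotient of a product of symmetric groups.

Now let $\Omega$ be full, and fix a slot $0$ of type $t$. If there is a second slot of type $t$, let $B$ consist of $0$ and one such slot. Otherwise let $B$ consist of $0$ and one slot of each type $P_i$ that occurs. In both cases $B$ is full, and $B\cup\{s\}$ is small for every $s$. Also, for every $s\ne0$ some slot of $B\setminus\{0\}$ has all the edges of $s$.

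For each vertex $j$ with $\Omega_j\ne\{0\}$, choose $b_j\in B_j\setminus\{0\}$. For $s\in\Omega_j\setminus\{0,b_j\}$, let $x_{j,s}$ be the unique lift of $(0\,b_j\,s)_j$ in $\tG_{B\cup\{s\}}$. It exists by Lemma~\ref{lem:alt}.

Any two elements $x_{j,s}$ and $x_{j',s'}$ lie in a common $\tG_J$ with $J$ small. To see this, choose a minimal full subset $B'\subset B$ containing $0,b_j,b_{j'}$. It has two slots, or three slots of which one has type $t$. By Lemma~\ref{lem:alt} and uniqueness, $x_{j,s}\in\tG_{B'\cup\{s\}}$ and $x_{j',s'}\in\tG_{B'\cup\{s'\}}$. The set $J=B'\cup\{s,s'\}$ is small.

It follows that the $x_{j,s}$ satisfy Carmichael's relations for each $j$, and that they commute for different $j$. So they generate a finite group $N$.

For $J=B\cup\{s\}$, the preimage of $\prod_j\Alt(J_j)$ in $\tG_J$ is normal in $\tG_J$. It is generated by the $x_{j,r}$ with $r\in J_j\setminus\{0,b_j\}$, so it lies in $N$. Hence $\tG_B$ normalizes $N$, and $N\tG_B$ is a finite group.

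This group contains every $\tilde\sigma_j(0,s)$. Indeed, choose $b\in B\setminus\{0\}$ having edge $j$. Then $\sigma_j(0,s)\sigma_j(0,b)$ is even at every vertex, so $\tilde\sigma_j(0,s)\tilde\sigma_j(0,b)\in N$. Finally, for $r,s\neq0$, the element $\tilde\sigma_j(r,s)$ is the conjugate of $\tilde\sigma_j(0,s)$ by $\tilde\sigma_j(0,r)$, since $\{0,r,s\}$ is small. So $\tG=N\tG_B$.
\end{proof}

\begin{prop}\label{prop:gens}
The ideal $\fp^+\cap\fp^-$ is generated by elements of degree at most 5 and weight at most 12.
\end{prop}
\begin{proof}
Let $E$ be the vector space with the words as a basis, and let $\mu\colon E\to R$ multiply the variables of a word. Let $E_J^\pm$ be the span of the elements $\gamma w-w$ with $\gamma\in\Gamma_J^\pm$ and $w\in E$. By our description of the orbits, $\mu^{-1}(\fp^\pm)=E_\Omega^\pm$.

The group $\Gamma_J$ acts only on the tensor factor of $E$ that belongs to the slots of $J$. So $\mu(E_J^+\cap E_J^-)$ lies in the ideal generated by the elements of $\fp^+\cap\fp^-$ whose degrees in the four types are those of $J$. It therefore suffices to prove
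\begin{equation}\label{eq:local}
E_\Omega^+\cap E_\Omega^-=\sum_{J\text{ small}}E_J^+\cap E_J^- .
\end{equation}

Let $\lambda\in E^*$ vanish on the right side. Let $\Gamma_\Omega^-$ act linearly on $E^*$, and let $\Gamma_\Omega^+$ act by the affine transformations
\[
\theta\longmapsto\lambda+\gamma(\theta-\lambda).
\]
Let $\tG_J$ be the group of affine transformations generated by these actions of $\Gamma_J^+$ and $\Gamma_J^-$. A point $\theta$ is fixed by $\tG_J$ exactly when $\theta$ annihilates $E_J^-$ and $\lambda-\theta$ annihilates $E_J^+$. Hence $\tG_J$ has a fixed point if and only if $\lambda$ vanishes on $E_J^+\cap E_J^-$.

For small $J$ there is a fixed point, so the map $\tG_J\to\Gamma_J$ that takes linear parts is injective. We may assume here that $\Gamma_\Omega$ acts faithfully on $E$. Indeed, it does so once each vertex has at least $|\Omega|$ indices, and \eqref{eq:local} for larger index sets implies it for smaller ones by the fine grading.

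In particular, the two lifts of a swap that is both positive and negative agree. By Lemma~\ref{lem:finite}, $\tG_\Omega$ is finite. The average of one of its orbits is a fixed point. So $\lambda$ vanishes on $E_\Omega^+\cap E_\Omega^-$, which proves \eqref{eq:local}.
\end{proof}

\begin{theorem}\label{thm:affine}
For all block sizes, the prime ideal $\fp$ of relations among the cycle sums of a $3\times3$ block matrix is generated in weight at most 12. Each generator may be chosen to involve at most five indices at each vertex.
\end{theorem}
\begin{proof}
Choose the generators in Proposition~\ref{prop:gens} homogeneous in each type and in the fine grading. Having degree at most 5, each involves at most five indices at each vertex. Lift them to $\fp$ by Proposition~\ref{prop:initial}, preserving their fine degrees. Their initial forms generate the ideal of initial forms of $\fp$. So the lifts generate $\fp$, by induction on the degree in $t$.
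\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix a frame. By Proposition~\ref{prop:quadrics}, the coordinate ring of $Y$ is a quotient of the polynomial ring over $R$ in the coefficients of $c_1,c_2,c_3$. On multifocal tensors these coefficients are the entries of the blocks $M_{ii}$, which occur in no other cycle sum. So the prime ideal of $X$ on the chart is generated by the pull-backs of (E1) together with $\fp$.

Let $f$ be one of the generators in Theorem~\ref{thm:affine}, of weight $w\le12$. Then $x^wf$ is a form of degree $w$ that vanishes on $X$ and restricts to $f$ on the chart. It depends only on a restriction in which each vector variable is confined to a subspace of dimension at most 5. That restriction has $\alpha_i\le5$ and $r_i-\alpha_i\le5$. Since the charts cover $\PP W$, these forms and the quadrics cut out $X$ as a scheme.
\end{proof}

The bound 12 comes from homogenizing each cycle sum separately, and we do not expect it to be sharp. For example, the hyperdeterminant has weight 10 but degree 6. We conjecture that, as in the format treated in \cite{AO}, the homogeneous ideal of every trifocal variety is generated in degree at most 6.

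\begin{thebibliography}{HPPRS}

\bibitem[AO]{AO} C.~Aholt and L.~Oeding, \emph{The ideal of the trifocal variety}, Math. Comp. \textbf{83} (2014), 2553--2574.

\bibitem[AV]{AV} A.~Al~Ahmadieh and C.~Vinzant, \emph{Determinantal representations and the image of the principal minor map}, Int. Math. Res. Not. (2024).

\bibitem[AT]{AT} A.~Alzati and A.~Tortora, \emph{A geometric approach to the trifocal tensor}, J. Math. Imaging Vision \textbf{38} (2010), 159--170.

\bibitem[BBBT1]{BBBT1} M.~Bertolini, G.~M.~Besana, G.~Bini and C.~Turrini, \emph{The rank of trifocal Grassmann tensors}, arXiv:1907.10415.

\bibitem[BBBT2]{BBBT2} M.~Bertolini, G.~M.~Besana, G.~Bini and C.~Turrini, \emph{The multilinear rank and core of trifocal Grassmann tensors}, arXiv:2312.01492.

\bibitem[BCV]{BCV} W.~Bruns, A.~Conca and M.~Varbaro, \emph{Relations between the minors of a generic matrix}, Adv. Math. \textbf{244} (2013), 171--206.

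\bibitem[CGGR]{CGGR} A.~Chatterjee, S.~Ghosh, R.~Gurjar and R.~Raj, \emph{Characterizing and testing principal minor equivalence of matrices}, arXiv:2410.01961.

\bibitem[CM]{CM} H.~S.~M.~Coxeter and W.~O.~J.~Moser, \emph{Generators and relations for discrete groups}, 4th ed., Springer, 1980.

\bibitem[DE]{DE} J.~Draisma and R.~H.~Eggermont, \emph{Pl\"ucker varieties and higher secants of Sato's Grassmannian}, J. Reine Angew. Math. \textbf{737} (2018), 189--215.

\bibitem[GKZ]{GKZ} I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HS]{HS} R.~Hartley and F.~Schaffalitzky, \emph{Reconstruction from projections using Grassmann tensors}, Int. J. Comput. Vis. \textbf{83} (2009), 274--293.

\bibitem[HPPRS]{HPPRS} H.~Huang, M.~Perlman, C.~Polini, C.~Raicu and A.~Sammartano, \emph{Relations between the $2\times2$ minors of a generic matrix}, Adv. Math. \textbf{386} (2021).

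\bibitem[KPRS]{KPRS} A.~Kasman, K.~Pedings, A.~Reiszl and T.~Shiota, \emph{Universality of rank 6 Pl\"ucker relations and Grassmann cone preserving maps}, Proc. Amer. Math. Soc. \textbf{136} (2008), 77--87.

\bibitem[LS]{LS} S.~Lin and B.~Sturmfels, \emph{Polynomial relations among principal minors of a $4\times4$-matrix}, J. Algebra \textbf{322} (2009), 4121--4131.

\bibitem[Lo]{Lo} R.~Loewy, \emph{Principal minors and diagonal similarity of matrices}, Linear Algebra Appl. \textbf{78} (1986), 23--64.

\bibitem[MOZ]{MOZ} M.~Micha{\l}ek, L.~Oeding and P.~Zwiernik, \emph{Secant cumulants and toric geometry}, Int. Math. Res. Not. (2015), 4019--4063.

\bibitem[Oe]{Oe} L.~Oeding, \emph{The quadrifocal variety}, Linear Algebra Appl. \textbf{512} (2017), 306--330.

\end{thebibliography}
\end{document}
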